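\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,margin=1in]{geometry}

\let\lncsproof\proof
\let\endlncsproof\endproof
\renewenvironment{proof}{\lncsproof}{\qed\endlncsproof}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\FR}{\mathrm{FR}}

\title{A Short Proof of the Price of Strategyproofness in Fair Multi-Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Short Proof of the Price of Strategyproofness}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Divisible resources are to be shared among $n$ agents with Leontief utilities. The fair-ratio of a mechanism measures its welfare against the best allocation satisfying sharing incentive (SI) and envy-freeness (EF). Lou and Luo recently found the best fair-ratio of a fair, Pareto optimal, and strategy-proof mechanism: it is $1+\Theta(1/n)$ for two resources and exactly $m$ for $m\ge3$ resources.

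We give short, self-contained proofs of both statements. For two resources, a direct comparison with an arbitrary fair allocation gives the bound $1+1/n$, with no need to describe the optimum. For $m\ge3$, a new family of instances reduces the lower bound to one capacity inequality and one expectation. Its benchmark allocation comes from a common menu, so envy-freeness is automatic.

Both lower bounds also become stronger. They follow from truthfulness in expectation alone, with no fairness or efficiency assumption on the mechanism, and the two-resource bound rises from $1+1/(9n+6)$ to $1+1/(6n+8)$.
\end{abstract}

\section{Introduction}

Jobs in a computing cluster consume several resources in fixed proportions, and the scheduler learns these proportions from the users themselves. Dominant Resource Fairness (DRF), due to Ghodsi et al.~\cite{Ghodsi2011}, allocates the resources so that four properties hold together: sharing incentive (SI), envy-freeness (EF), Pareto optimality (PO), and strategy-proofness (SP). With $m$ resources, however, its welfare may be a factor $m$ below the maximum. Parkes, Procaccia, and Shah~\cite{Parkes2015} proved that each of SI, EF, and SP already forces this loss.

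To isolate the cost of incentives, Bei, Li, and Luo~\cite{BeiLL22,BeiLL26} replaced the maximum welfare by the maximum over allocations satisfying SI and EF. They called the resulting approximation factor the \emph{fair-ratio}. For mechanisms with all four properties, they obtained an asymptotic upper bound of $3-\sqrt3$ for $m=2$, a lower bound of $2$ for $m=3$, and the exact value $m$ for $m\ge4$.

Lou and Luo~\cite{LouLuo26} settled the remaining cases. For two resources, their Corrected Resource Balancing (CRB) mechanism has fair-ratio at most $1+1/n$, and no deterministic mechanism with the four properties goes below $1+1/(9n+6)$. For $m\ge3$, SI and SP force fair-ratio $m$, even under randomization. This paper gives a simpler proof of that dichotomy.

\subsection{Our Contributions}

We prove the following form of the result. For randomized mechanisms, SP means truthfulness in expectation and SI is required ex post. We write $\FR_n$ for the fair-ratio on instances with $n$ agents.

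\begin{theorem}[Price of strategyproofness]\label{thm:main}
\begin{enumerate}
\item[(a)] Let $m=2$ and $n\ge2$. Some deterministic mechanism satisfying SI, EF, PO, and SP has additive welfare loss at most $1/n$ and $\FR_n\le1+1/n$. Every SP mechanism, deterministic or randomized, has $\FR_n\ge1+1/(6n+8)$.
\item[(b)] Let $m\ge3$. Every SP mechanism, deterministic or randomized, has fair-ratio at least $m$. If it also satisfies SI, its fair-ratio is exactly $m$.
\end{enumerate}
\end{theorem}

Since $6n+8\le9n+6$, this contains all the bounds of \cite{LouLuo26} quoted above. The proof relies on no earlier result.

\emph{Two resources without a normal form.}
The analysis in \cite{LouLuo26} first transforms every fair allocation into a water-filling allocation. It then defines CRB by a constrained welfare maximization with exceptional cases, characterizes when that program is feasible, proves that its output is unique, and derives two sign conditions. We take the sign conditions, together with exhaustion of a resource, as the definition. Existence is then the intermediate value theorem, and uniqueness is never needed. The transformation is replaced by one observation: when we pass from the output to any fair allocation, a threshold separates the gainers from the losers in each group. For the lower bound we use a new one-parameter family of instances.

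\emph{One pool of agents for $m\ge3$.}
The earlier construction has a large background group and $m-1$ small groups of potential deviators. It checks envy for each kind of pair, uses SI to limit what the small groups receive, and removes bad deviators by thresholds and a union bound. We draw the deviators from the large group itself. Their total utility is then at most $1$ by capacity alone, which is why SI can be dropped. A single expectation handles deterministic and randomized mechanisms together. The benchmark allocation is produced by letting the agents choose from a menu of $m$ bundles, so only its feasibility has to be checked.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and records two elementary lemmas. Part~(a) of Theorem~\ref{thm:main} is proved in Section~\ref{sec:two} and part~(b) in Section~\ref{sec:many}. Section~\ref{sec:con} closes with an open question.

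\subsection{Further Related Work}

Several of our ingredients come from earlier papers. Water filling within dominant-resource groups is due to Bei, Li, and Luo~\cite{BeiLL22}. The balance condition is that of Lou and Luo~\cite{LouLuo26}, so we claim no new mechanism, and our proof of SP is a condensed version of theirs. The threshold in our welfare bound is the single-crossing idea inside their canonicalization lemma, applied here directly to the two allocations being compared. Their two-resource lower bound, like ours, plays two instances against each other. Viewing envy-freeness as choice from a common opportunity set is classical; see Thomson's survey~\cite{Thomson07}.

For $m\ge3$, we keep the deviation used in \cite{LouLuo26}, which scales down all but one coordinate of a demand. We also keep the use of an auxiliary resource and the compensation of a prefix of agents, both of which go back to \cite{BeiLL22,BeiLL26}. Harmonic weights were introduced by Lou and Luo and, independently for $m=3$, by Fithian, Niazadeh, and Nuti~\cite{FNN26}. We know the latter draft only through \cite{LouLuo26}, which reports that it assumes SI and SP and uses essentially the same argument. The adaptive-speed mechanisms of \cite{LouLuo26} play no part in the dichotomy and are not treated here.

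\section{Preliminaries}\label{sec:prelim}

\paragraph{Multi-resource allocation.}
There are $n$ agents and one unit of each of $m$ resources. Put $h=1/n$. An \emph{instance} $\mathbf I$ lists a demand $\mathbf d_i\in(0,1]^m$ with $\max_r d_{ir}=1$ for every agent $i$. The utility of $i$ for a bundle $\mathbf b$ is $u_i(\mathbf b)=\min_r b_r/d_{ir}$. An allocation $\mathbf A$ gives agent $i$ a bundle $\mathbf A_i\ge0$, and it is \emph{feasible} if $\sum_iA_{ir}\le1$ for every $r$. A bundle worth $y$ to agent $i$ contains $y\mathbf d_i$. Every feasible allocation therefore obeys the \emph{capacity inequalities}
\begin{equation}\label{eq:cap}
\sum_i d_{ir}\,u_i(\mathbf A_i)\le1\qquad(r=1,\dots,m).
\end{equation}
A \emph{mechanism} assigns a feasible allocation, possibly a random one, to each instance.

\paragraph{Properties.}
An allocation satisfies \emph{SI} if $u_i(\mathbf A_i)\ge h$ for all $i$, and \emph{EF} if $u_i(\mathbf A_i)\ge u_i(\mathbf A_j)$ for all $i,j$. We call it \emph{fair} if it is feasible and satisfies both. It satisfies \emph{PO} if no feasible allocation helps some agent and hurts none. A mechanism has one of these properties if all its outputs do. It is \emph{SP} if, for any fixed reports of the others, a truthful report maximizes an agent's expected true utility. For a randomized mechanism, utility and welfare always refer to expectations, for which \eqref{eq:cap} remains valid.

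\paragraph{Fair-ratio benchmark.}
Let $\SW(\mathbf A)=\sum_iu_i(\mathbf A_i)$, and let $\OPT(\mathbf I)$ be the largest welfare of a fair allocation. For a mechanism $M$, define
\[
\FR_n(M)=\sup_{\mathbf I\text{ with $n$ agents}}\frac{\OPT(\mathbf I)}{\SW(M(\mathbf I))},
\qquad
\FR(M)=\sup_n\FR_n(M),
\]
where a zero denominator gives $+\infty$.

\paragraph{Menus and misreports.}
A \emph{menu} is a finite set of bundles that includes the equal share $(h,\dots,h)$. Some, but not all, coordinates of a menu bundle may be infinite. In the \emph{menu allocation}, each agent $i$ picks a favorite bundle $\mathbf b$ from the menu and receives the part $u_i(\mathbf b)\,\mathbf d_i$ that it can use. Ties are broken in favor of the equal share.

\begin{lemma}[Menus]\label{lem:menu}
A feasible menu allocation is fair.
\end{lemma}

\begin{proof}
The equal share is worth $h$ to everyone, which gives SI. What agent $j$ receives is contained in a menu bundle, and agent $i$ values no menu bundle above its own utility. This gives EF.
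\end{proof}

The next lemma is the only use of SP in our lower bounds.

\begin{lemma}[Misreports]\label{lem:misreport}
Let two instances differ only in the demand of one agent, which is $\mathbf d$ in the first and $\mathbf d'\ge\gamma\mathbf d$ in the second, where $\gamma>0$. If an SP mechanism gives this agent utilities $v$ and $v'$ in the two instances, then $v\ge\gamma v'$.
\end{lemma}

\begin{proof}
A bundle worth $y$ under $\mathbf d'$ contains $\gamma y\mathbf d$. Hence an agent with demand $\mathbf d$ obtains at least $\gamma v'$ by reporting $\mathbf d'$.
\end{proof}

\section{Balancing Two Resources}\label{sec:two}

Throughout this section $m=2$ and $n\ge2$. We begin with the lower bound, and then define and analyze the mechanism.

\subsection{The lower bound}

\begin{theorem}[Lower bound]\label{thm:lower}
Every SP mechanism $M$ has $\FR_n(M)\ge1+1/(6n+8)$.
\end{theorem}

\begin{proof}
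Put $c=2/(n+1)$. For $0<a\le c$, let $\mathbf I_a$ be the instance in which agent~1 has demand $(1,a)$ and all other agents have demand $(1/2,1)$.

Give agent~1 the bundle $(1,a)/(2-a)$. What remains is proportional to $(1/2,1)$; divide it equally among the others. Agent~1 holds at least half of resource~1, so it satisfies SI and envies nobody. It holds $a/(2-a)\le h$ of resource~2, so every other agent has utility at least $h$ and does not envy it. The allocation is thus fair, and
\[
\OPT(\mathbf I_a)\ge\frac1{2-a}+\Bigl(1-\frac a{2-a}\Bigr)=\frac{3-2a}{2-a}.
\]

Let $x$ be the utility of agent~1 in $M(\mathbf I_c)$. By Lemma~\ref{lem:misreport} with $\gamma=1$, its utility in $M(\mathbf I_a)$ is at least $x$. Applying \eqref{eq:cap} to resource~2 in $\mathbf I_c$ and to resource~1 in $\mathbf I_a$ gives
\[
\SW(M(\mathbf I_c))\le1+(1-c)x,\qquad \SW(M(\mathbf I_a))\le2-x.
\]
We may assume that $\rho=\FR_n(M)$ is finite. Letting $a\to0$, we obtain
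\[
\frac{3n-1}{2n}\le\rho\Bigl(1+\frac{n-1}{n+1}\,x\Bigr),
\qquad
\frac32\le\rho\,(2-x).
\]
Adding these inequalities with weights $n+1$ and $n-1$ eliminates $x$ and leaves $(6n^2-n-1)/(2n)\le\rho\,(3n-1)$. Hence
\[
\rho\ge1+\frac{n-1}{6n^2-2n}\ge1+\frac1{6n+8},
\]
where the last step is equivalent to $n\ge2$.
\end{proof}

\subsection{Balanced floors}

For a pair of \emph{floors} $g=(g_1,g_2)\ge0$, consider the menu consisting of $(h,h)$, $(g_1,\infty)$, and $(\infty,g_2)$. Agent $i$ receives $x_i(g)\mathbf d_i$, and resource $r$ has \emph{slack} $s_r(g)$, where
\[
x_i(g)=\max\Bigl\{h,\frac{g_1}{d_{i1}},\frac{g_2}{d_{i2}}\Bigr\},
\qquad
s_r(g)=1-\sum_id_{ir}x_i(g).
\]
Every agent holds at least $g_r$ of resource $r$, so feasibility implies $g_1,g_2\le h$. Partition the agents into groups $G_1,G_2$ with $d_{ir}=1$ for $i\in G_r$. For $g\in[0,h]^2$ we then have
\begin{equation}\label{eq:groups}
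x_i(g)=\max\{h,g_2/d_{i2}\}\quad(i\in G_1),
\qquad
x_i(g)=\max\{h,g_1/d_{i1}\}\quad(i\in G_2).
\end{equation}

\begin{definition}[Balanced floors]\label{def:balanced}
Put $\Phi(g)=(g_1+s_1(g))-(g_2+s_2(g))$. The floors $g$ are \emph{balanced} if $\min\{s_1(g),s_2(g)\}=0$ and
\begin{equation}\label{eq:signs}
g_1>0\ \Rightarrow\ \Phi(g)\le0,
\qquad
g_2>0\ \Rightarrow\ \Phi(g)\ge0.
\end{equation}
\end{definition}

In words, the allocation is feasible and uses up a resource, and a positive floor is allowed only on a resource that minimizes floor plus slack. The function $\Phi$ is the balance score of \cite{LouLuo26}, whose water levels are $(p,q)=(g_2,g_1)$.

\begin{lemma}[Existence]\label{lem:exists}
Every instance has balanced floors.
\end{lemma}

\begin{proof}
Each $x_i$ is a maximum of affine functions, so $K=\{g\ge0:s_1(g),s_2(g)\ge0\}$ is a convex polygon in $[0,h]^2$. It contains all sufficiently small $g\ge0$, since these give $x_i(g)=h$ for every $i$. Its boundary therefore consists of a segment on each axis and a path joining their far ends $(\bar g_1,0)$ and $(0,\bar g_2)$. Every point of this path is a limit of infeasible floors, so $\min\{s_1,s_2\}=0$ there. If $\Phi(\bar g_1,0)\le0$ or $\Phi(0,\bar g_2)\ge0$, that endpoint is balanced. Otherwise $\Phi$ changes sign along the path and vanishes at some point of it, which is balanced.
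\end{proof}

Let $M^*$ be any deterministic mechanism that selects balanced floors for the reported instance and returns their menu allocation. We use nothing about the selection beyond Definition~\ref{def:balanced}, which is symmetric in the two resources.

\paragraph{Example.}
For the two demands $(1,1/4)$ and $(1/2,1)$, the floors $g=(1/3,1/6)$ give both agents utility $2/3$. The slacks are $(0,1/6)$, so $\Phi(g)=0$ and $g$ is balanced.

\subsection{Analysis of the mechanism}

\begin{theorem}[Fairness and incentives]\label{thm:sp}
$M^*$ satisfies SI, EF, PO, and SP.
\end{theorem}

\begin{proof}
SI and EF hold by Lemma~\ref{lem:menu}. All demands are positive, so a Pareto improvement would need more of the exhausted resource. This gives PO.

Suppose that agent $i$ gains from a misreport, which changes the floors from $g$ to $g'$ and its bundle from $\mathbf b$ to $\mathbf b'$. Then $b'_1>b_1$ and $b'_2>b_2$. The larger coordinate of $\mathbf b'$ exceeds $h$, so $\mathbf b'$ is determined by one of the floors, say $b'_2=g'_2$. Thus $g'_2>b_2\ge g_2$. If also $g'_1\ge g_1$, no other agent's bundle would shrink, and the resource exhausted under truthful reports would be overused. Hence $g'_1<g_1$. In particular, $g_1>0$ and $g'_2>0$.

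The function
\[
\Psi(z)=z_1+\sum_{j\ne i}(d_{j2}-d_{j1})\,x_j(z)\qquad(z\in[0,h]^2)
\]
does not depend on the report of $i$. By \eqref{eq:groups}, it is nondecreasing in $z_1$ and nonincreasing in $z_2$. Writing $\Phi'$ for the score in the misreported instance and applying \eqref{eq:signs} to both instances, we get
\begin{align*}
0&\ge\Phi(g)=\Psi(g)-b_1+(b_2-g_2)\ge\Psi(g)-b_1,\\
0&\le\Phi'(g')=\Psi(g')-b'_1+(b'_2-g'_2)=\Psi(g')-b'_1.
\end{align*}
Therefore $b'_1\le\Psi(g')\le\Psi(g)\le b_1$, a contradiction.
\end{proof}

\begin{theorem}[Welfare]\label{thm:welfare}
On every instance, $\OPT(\mathbf I)-\SW(M^*(\mathbf I))\le1/n$. Consequently $\FR_n(M^*)\le1+1/n$.
\end{theorem}

\begin{proof}
Let $g$ be the selected floors, with utilities $x_i$ and slacks $s_r$. Take any fair allocation, with utilities $y_i$, and put
\[
\delta_i=y_i-x_i,\qquad \Delta_r=\sum_{i\in G_r}\delta_i.
\]
Call $i$ a \emph{gainer} if $\delta_i>0$ and a \emph{loser} if $\delta_i<0$. We must show that $\Delta_1+\Delta_2\le h$.

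A loser $i\in G_1$ has $x_i>y_i\ge h$, so $d_{i2}x_i=g_2$ by \eqref{eq:groups}. For any gainer $k\in G_1$ it follows that
\[
d_{k2}y_k>d_{k2}x_k\ge g_2>d_{i2}y_i.
\]
If $d_{k2}<d_{i2}$, this also gives $y_k>y_i$, and then $i$ envies $k$ in the fair allocation. Hence $d_{i2}\le d_{k2}$. Let $\lambda\in(0,1]$ be the least value of $d_{k2}$ over the gainers in $G_1$, with $\lambda=1$ if there are none. Then $(d_{i2}-\lambda)\delta_i\ge0$ for all $i\in G_1$, so $\sum_{i\in G_1}d_{i2}\delta_i\ge\lambda\Delta_1$. The same argument gives a threshold $\mu\in(0,1]$ for $G_2$. Since $\sum_id_{ir}\delta_i\le s_r$ by \eqref{eq:cap}, we conclude that
\begin{equation}\label{eq:two}
\Delta_1+\mu\Delta_2\le s_1,\qquad \lambda\Delta_1+\Delta_2\le s_2.
\end{equation}

One slack is zero. So if $\Delta_1,\Delta_2\ge0$, then \eqref{eq:two} forces $\Delta_1=\Delta_2=0$. Otherwise we may assume by symmetry that $\Delta_1<0$. Then $G_1$ contains a loser, so $g_2>0$. Either $s_2=0$, or $s_1=0$ and \eqref{eq:signs} gives $s_2\le g_1-g_2\le h$. In both cases
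\[
\Delta_1+\Delta_2\le\lambda\Delta_1+\Delta_2\le s_2\le h.
\]
The bound on the ratio follows because SI gives $\SW(M^*(\mathbf I))\ge1$.
\end{proof}

Theorems~\ref{thm:lower}, \ref{thm:sp}, and~\ref{thm:welfare} prove part~(a) of Theorem~\ref{thm:main}.

\section{Three or More Resources}\label{sec:many}

We now prove part~(b). Suppose that agent $i$ scales its demand by $\gamma_i$ in every coordinate but one. Because $\sum_i\gamma_i$ can be made large, an SP mechanism must leave a typical such agent with little utility. Because $i\gamma_i$ stays small, a fair allocation can give that agent almost a whole resource and still compensate everyone who would envy it.

\begin{theorem}\label{thm:many}
For $m\ge3$, every SP mechanism $M$ has $\FR(M)\ge m$, with equality if $M$ satisfies SI.
\end{theorem}

\begin{proof}
Summing \eqref{eq:cap} over the resources shows that welfare never exceeds $m$, and SI guarantees welfare at least $1$. It remains to prove the lower bound.

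\paragraph{The instances.}
Let $\varepsilon\le1/4$ be the reciprocal of a positive integer, and put $\gamma_i=\varepsilon^2/(mi)$ for $i\ge1$. The harmonic series diverges, so there are disjoint finite sets $S_2,\dots,S_m$ of positive integers with
\[
\Gamma_k:=\sum_{i\in S_k}\gamma_i\ge1/\varepsilon\qquad(k=2,\dots,m).
\]
Choose a multiple $n$ of $1/\varepsilon$ so large that all these sets lie in $\{1,\dots,(1-\varepsilon)n\}$. Note that $h\le\varepsilon$. Put $a_j=n^{j-n-1}$ and
\[
\mathbf d_j=
\begin{cases}
(1,a_j,\dots,a_j), & j\le(1-\varepsilon)n,\\
(1-\varepsilon,1,\dots,1), & j>(1-\varepsilon)n.
\end{cases}
\]
The last $\varepsilon n$ agents are \emph{donors}. Every other agent $j$ has $a_j\le n^{-2}$.

For $i\in S_k$, obtain $\mathbf d'_i$ from $\gamma_i\mathbf d_i$ by raising coordinate $k$ to $1$. This is a valid demand, and $\mathbf d'_i\ge\gamma_i\mathbf d_i$. For $\mathbf t=(i_2,\dots,i_m)\in S_2\times\dots\times S_m$, let $\mathbf I(\mathbf t)$ be the instance in which each \emph{chosen} agent $i_k$ has demand $\mathbf d'_{i_k}$ and every other agent $j$ has demand $\mathbf d_j$.

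\paragraph{Every instance has a good fair allocation.}
Fix $\mathbf t$, and offer the menu consisting of the equal share and the bundles
\[
\mathbf p_k=(1-2\varepsilon)\,\mathbf d'_{i_k}\qquad(k=2,\dots,m).
\]
The bundle $\mathbf p_k$ contains at most $\gamma_{i_k}$ of resource~1 and at most $a_{i_k}$ of each resource outside $\{1,k\}$. Such a resource exists because $m\ge3$. Every agent $j>i_k$ has demand at least $na_{i_k}$ for one of these resources: that demand is $1$ if $j$ is a donor or another chosen agent, and it is $a_j$ otherwise. So $j$ values $\mathbf p_k$ at no more than $h$, and \emph{only the agents $1,\dots,i_k$ can pick $\mathbf p_k$}. In particular, all donors pick the equal share.

We check feasibility. Of resource~1, the agents who pick the equal share use at most $1-\varepsilon^2$, since each of the $\varepsilon n$ donors leaves $\varepsilon h$ unused. Those who pick $\mathbf p_k$ use at most $i_k\gamma_{i_k}=\varepsilon^2/m$. The total is below $1$. Of a resource $r\ge2$, the donors use $\varepsilon$. Agent $i_r$ uses at most $1-2\varepsilon$, as no menu bundle has a larger coordinate. Each remaining agent has utility at most $1$ and demand at most $n^{-2}$ for $r$, so together they use at most $h\le\varepsilon$. The total is at most $1$.

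By Lemma~\ref{lem:menu}, the allocation is fair. Each chosen agent has utility at least $1-2\varepsilon\ge h+(1-3\varepsilon)$, and all other agents have at least $h$. Thus
\begin{equation}\label{eq:opt}
\OPT(\mathbf I(\mathbf t))\ge1+(m-1)(1-3\varepsilon).
\end{equation}

\paragraph{Some instance is bad for the mechanism.}
Draw $i_2,\dots,i_m$ independently, with $\Pr[i_k=i]=\gamma_i/\Gamma_k$ for $i\in S_k$. Fix $k$ and condition on the other indices. For $i\in S_k$, let $w_i$ be the utility that $M$ gives agent $i$ when $i_k=i$. Let $v_i$ be its utility in the instance where the other chosen agents have their new demands but no agent of $S_k$ does. That instance is the same for all $i\in S_k$, and in it each of them has demand $1$ for resource~1. Lemma~\ref{lem:misreport} and \eqref{eq:cap} now give
\[
\sum_{i\in S_k}\gamma_iw_i\le\sum_{i\in S_k}v_i\le1.
\]
Hence the expected utility of agent $i_k$ is at most $1/\Gamma_k\le\varepsilon$.

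Every unchosen agent has demand at least $1-\varepsilon$ for resource~1, so by \eqref{eq:cap} these agents have total utility at most $1/(1-\varepsilon)$. Some $\mathbf t$ therefore satisfies
\[
\SW(M(\mathbf I(\mathbf t)))\le\frac1{1-\varepsilon}+(m-1)\varepsilon.
\]
Comparing this with \eqref{eq:opt} and letting $\varepsilon\to0$ gives $\FR(M)\ge m$.
\end{proof}

\begin{remark}
We have not tuned the population size. For fixed $m$, coming within $\varepsilon$ of the ratio $m$ takes $n$ exponential in $\varepsilon^{-3}$ here, and exponential in $\varepsilon^{-1}$ in the construction of \cite{LouLuo26}, which assumes SI. This does not affect the fair-ratio, which is a supremum over all $n$.
\end{remark}

\section{Conclusion}\label{sec:con}

Common menus supply both the two-resource mechanism and the benchmark allocation for $m\ge3$, and one inequality about misreports supplies both lower bounds. Neither lower bound asks the mechanism to be fair. For $m\ge3$, the factor $m$ that strategy-proofness costs against the unconstrained optimum~\cite{Parkes2015} is thus already incurred against the fair optimum. For two resources, the best ratio lies between $1+(1/6-o(1))/n$ and $1+1/n$, and the correct constant remains open.

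\end{document}
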